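# The exact gap between grid p-variation and controlled p-variation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Friz and Victoir proved that a function of two variables with finite p-variation over grids has finite (p+ε)-variation over arbitrary rectangular partitions. We find the sharp form of this theorem in every dimension d ≥ 2. The best constant is comparable to $(1+(p-1)/\varepsilon)^d$, uniformly in p and ε. At the endpoint ε = 0 we characterise the possible sequences of increments, give a necessary and sufficient integral test for the existence of a control, and find the exact asymptotics of the largest possible N-th increment. In the plane the leading constant has a closed form.

## 1. Introduction

Throughout, $d\ge2$. For a box $Q=\prod_i[a_i,b_i]$, let $f(Q)$ be the rectangular increment of $f$, the alternating sum of its values at the vertices. Unless it is called real, $f$ may take values in any normed space.

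A *grid* $G=G_1\times\dots\times G_d$ is a product of partitions of $[0,1]$ into finitely many intervals. A *packing* is a family of nondegenerate boxes in $[0,1]^d$ with disjoint interiors. Put
$$\|f\|_G=\Big(\sum_{P\in G}|f(P)|^p\Big)^{1/p},\qquad V_p(f)=\sup_G\|f\|_G,\qquad |f|_{q\text{-var}}=\sup_{\text{packings}}\Big(\sum_k|f(Q_k)|^q\Big)^{1/q}.$$
Every finite packing extends to a partition, so $|f|_{q\text{-var}}$ is the controlled variation of [FV]. A *control* is a nonnegative, continuous, superadditive function of boxes that vanishes on degenerate boxes. We write $p'=p/(p-1)$. Constants $C_d$ depend only on $d$.

### Previous results

For $d=2$, Friz and Victoir [FV, Theorem 1] proved that $|f|_{1\text{-var}}=V_1(f)$ and that
$$|f|_{q\text{-var}}\le c(p,q)\,V_p(f)\qquad(q>p).$$
They also showed that $|f(Q)|^q$ is then dominated by a control if $f$ is continuous and $V_p(f)<\infty$. Their proof uses Towghi's inequality [To]. Tracking its constants gives $c(p,q)=O\big((pq/(q-p))^2\big)$.

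They used the covariance of fractional Brownian motion to show that $q=p$ fails for $p>1$. Tested on dyadic squares next to the diagonal, that example loses a factor of order $(\log N)^{1/p}$ on $N$ boxes.

The theorem is a standard tool for Gaussian rough paths and is still used in its original form; see [FR], [Hu]. Both variations are discussed in arbitrary dimension in [AN, Appendix A]. I know of no sharper comparison in the literature.

### Results

**Theorem 1 (uniformly sharp constants).** Let $1\le p<q<\infty$ and $N\ge1$. For every $f$ and every packing of at most $N$ boxes,
$$\Big(\sum_k|f(Q_k)|^p\Big)^{1/p}\le C_d\Big(1+\frac{p-1}{p^2}\log N\Big)^dV_p(f).\tag{1}$$
Moreover,
$$|f|_{q\text{-var}}\le C_d\Big(\frac{q-1}{q-p}\Big)^dV_p(f).\tag{2}$$
For every choice of $p,q,N$, both bounds are optimal up to a factor depending only on $d$, even for continuous real $f$.

In the next three theorems, $1<p<\infty$.

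**Theorem 2 (all possible increments).** For $a_1\ge a_2\ge\dots\ge0$, consider the condition
$$\sum_{k\le N}a_k^p=O\big((\log N)^{dp}\big)\qquad(N\to\infty).\tag{3}$$

(a) If $V_p(f)<\infty$ and $|f(Q_k)|\ge a_k$ for some packing, then (3) holds.

(b) If (3) holds, there are a continuous real $f$ with $V_p(f)<\infty$ and a packing such that $|f(Q_k)|=a_k$ for all $k$.

(c) If (3) holds, $d=2$ and $p<2$, there are a continuous centred Gaussian process with covariance $\mathcal R$ and a packing such that $V_p(\mathcal R)<\infty$ and $|\mathcal R(Q_k)|\ge a_k$ for all large $k$.

**Theorem 3 (endpoint controls).** Let $\Phi(t)=t^p\varphi(t)$, where $\varphi\ge0$ is continuous and nondecreasing on $[0,\infty)$. The following are equivalent.

(i) $\displaystyle\int_0^1\varphi(t)\,(\log(1/t))^{dp-1}\,\frac{dt}t<\infty$.

(ii) Whenever $V_p(f)<\infty$, the sums $\sum_k\Phi(|f(Q_k)|)$ are bounded over all packings.

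(iii) Whenever $f$ is continuous and $V_p(f)<\infty$, some control $\omega$ satisfies $\Phi(|f(Q)|)\le\omega(Q)$ for all boxes $Q$.

For example, the gauge $t^{p+\varepsilon}$ of [FV] can be replaced by $t^p/\log^\gamma(e+1/t)$ if and only if $\gamma>dp$.

For the last theorem, define
$$A_p=\big(4(1-2^{-p})\Gamma(p+1)\zeta(p)\big)^{1/p},\qquad \gamma_d(p)=\sup_\nu\int_{[0,1]^d}\nu\{t:t\le u\}^{1/p'}\,du.$$
Here $\nu$ ranges over probability measures on the simplex $\{t\in[0,1]^d:\sum t_i=1\}$, and $t\le u$ is meant coordinatewise.

**Theorem 4 (exact asymptotics).** Let $\Lambda_N$ be the supremum of $\min_k|f(Q_k)|$ over all $f$ with $V_p(f)\le1$ and all packings of $N$ boxes. Then
$$\Lambda_N\sim\Big(\frac2{A_p}\Big)^d\gamma_d(p)\,\frac{(\log N)^d}{N^{1/p}}\qquad(N\to\infty).$$
The same holds with the minimum replaced by the arithmetic mean, or with $f$ restricted to continuous real functions. In the plane,
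$$\gamma_2(p)=\frac{\Gamma(\frac1p)\,\Gamma(1-\frac1{2p})}{2\,\Gamma(\frac1{2p})}.$$

For $d=p=2$ the leading constant is $2\Gamma(3/4)/(\pi^{3/2}\Gamma(1/4))$.

**What is new.** For fixed $p$ and $d=2$, an upper bound $O(\log^2N)$ in (1) can be extracted from the constant in [FV], although it is not stated there. That bound suffices for the planar cases of Theorem 2(a) and of the sufficiency in Theorem 3. The uniform constants in Theorem 1, all the matching lower bounds, the resulting characterisations, and both directions of Theorem 4 need the arguments below.

The upper bounds use Rademacher–Menshov chaining and a Calderón-type reproducing formula. The examples are sums of truncated logarithms, as in Moser [Mo], placed at random so that no grid can adapt to many of them.

### Preliminaries

For $p>1$ put $\tau=pp'=p+p'\ge4$. For functions on other product sets, $V_p$ means the supremum over all finite grids. Composing each variable with a nondecreasing map does not increase $V_p$.

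A cell has $2^d$ vertices. Hence, if the $f_j$ have disjoint supports,
$$\Big\|\sum_jf_j\Big\|_G\le2^d\Big(\sum_j\|f_j\|_G^p\Big)^{1/p}.\tag{4}$$

Let $\lambda(x)=\log\big|\frac{x+1/2}{x-1/2}\big|$, an odd function. Substituting $u=\frac{x+1/2}{x-1/2}$ and using the symmetry $u\mapsto1/u$ gives
$$\|\lambda\|_p^p=2\int_0^1|\log u|^p\big((1-u)^{-2}+(1+u)^{-2}\big)\,du=4\Gamma(p+1)\sum_{k\text{ odd}}k^{-p}=A_p^p.$$
Since $\Gamma(p+1)\le p^p$ and $\zeta(p)\le p'$, we have $A_p\le4\tau$.

## 2. The upper bounds in Theorem 1

For $p=1$, refine the packing to a grid and use the triangle inequality. Now let $p>1$.

**Proof of (1).** Put $m=\max(p,p')\ge\tau/2$, $b=\lceil e^m\rceil\le e^{2m}$, and
$$J=\lceil\log(2N)/\log b\rceil\le2+2\tau^{-1}\log N.$$
In each coordinate, replace the endpoints of the boxes by their ranks. We may thus assume that $f$ is defined on $\{0,\dots,b^J\}^d$ and that all endpoints are less than $2N$.

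Split each side of each box into maximal $b$-adic intervals. Those of length $b^j$, where $0\le j<J$, have at most two parents of length $b^{j+1}$. Within one parent they are consecutive; call their union a *run* of level $j$.

Each $Q_k$ is now split into products of runs, with at most $2^d$ pieces of each level $\mathbf j\in\{0,\dots,J-1\}^d$. Fix $\mathbf j$, and let $S$ range over the pieces of this level in all the boxes. These pieces do not overlap. We estimate them in two ways.

- Each piece is a union of at most $b^d$ cells of the grid with meshes $b^{j_i}$. Hölder's inequality gives $(\sum_S|f(S)|^p)^{1/p}\le b^{d/p'}V_p(f)$.
- Classify the pieces by the positions of their runs inside the parents. There are at most $b^{2d}$ classes, and the pieces in a class are distinct cells of one grid. So $(\sum_S|f(S)|^p)^{1/p}\le b^{2d/p}V_p(f)$.

The smaller factor is at most $b^{2d/m}\le e^{4d}$. By Minkowski's inequality, the left side of (1) is at most $(2e^4J)^dV_p(f)$. This proves (1), and Theorem 2(a) follows. ∎

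**Proof of (2).** Let $V_p(f)=1$ and $\beta=1/p-1/q$. Arrange the numbers $a_k=|f(Q_k)|$ in decreasing order, and put $S_x=(\sum_{k\le x}a_k^p)^{1/p}$. Then $a_k\le k^{-1/p}S_k$.

Apply $\|a\|_q\le\|a\|_p^{p/q}\|a\|_\infty^{1-p/q}$ to the block $e^{l/\beta}\le k<e^{(l+1)/\beta}$. Its $\ell^q$ norm is at most $e^{-l}S_{e^{(l+1)/\beta}}$. By (1),
$$\|a\|_q\le C_d\sum_{l\ge0}e^{-l}\Big(1+\frac{l+1}{\beta\tau}\Big)^d\le C_d\Big(1+\frac1{\beta\tau}\Big)^d.$$
This gives (2), because
$$1+\frac1{\beta\tau}=\frac{q-1}{q-p}+\frac1{p'}\quad\text{and}\quad\frac{q-1}{q-p}\ge1.\qquad∎\tag{5}$$

## 3. Random peaks and the lower bounds in Theorem 1

Write $g_z=g(\cdot-z)$. The next lemma says that a random sample of translates behaves like the average translate on all grids at once.

**Lemma 5.** Let $p>1$, $0<\delta\le1$ and $n\ge1/\delta$. Let $g:\mathbb R^d\to\mathbb R$ satisfy
$$V_1(g)\le B,\qquad|g(x)-g(y)|\le B\|x-y\|_\infty/\delta.\tag{6}$$
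Take finitely many weights $0\le w_k\le1/n$ with $\sum w_k\le1$. Let $z,z_1,z_2,\dots$ be i.i.d. in $[0,1]^d$ with density at most $D$. Outside an event of probability at most $e^{-\sqrt n}+2d\delta^{-1}e^{-n\delta}$, the following hold.

(i) For every grid $G$,
$$\Big(\sum_kw_k\|g_{z_k}\|_G^p\Big)^{1/p}\le\big(\mathbb E\|g_z\|_G^p\big)^{1/p}+C_dB(n\delta)^{-1/(4\tau)}.$$

(ii) For every coordinate $i$ and every interval $I$ with $|I|\ge\delta$, we have $\sum_{k:\,z_{k,i}\in I}w_k\le9D|I|$.

*Proof.* Let $M=\lceil\sqrt{n/\delta}\,\rceil$. There are at most $2^{dM}$ grids with nodes in $M^{-1}\mathbb Z$. For each of them, the variables $\|g_{z_k}\|_G^p$ lie in $[0,B^p]$. Since $\sum w_k^2\le1/n$, Hoeffding's inequality [Ho] gives
$$\sum_kw_k\|g_{z_k}\|_G^p\le\mathbb E\|g_z\|_G^p+B^p\sqrt{dM/n}$$
except with probability $e^{-2dM}$. So this holds for all these grids, except with probability $e^{-dM}\le e^{-\sqrt n}$.

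Now let $G$ be arbitrary, and let $\pi$ round each coordinate down to $M^{-1}\mathbb Z$. The increments of $g_z-g_z\circ\pi$ over the cells of $G$ have $\ell^1$ norm at most $2B$ and $\ell^\infty$ norm at most $2^dB/(M\delta)$. Hence, for every $z$,
$$\big|\,\|g_z\|_G-\|g_z\|_{\pi G}\big|\le2^dB(M\delta)^{-1/p'}.$$
Use Minkowski's inequality to pass from $G$ to $\pi G$ in the sum, and back again in the expectation. Since $M/n\le2(n\delta)^{-1/2}$ and $M\delta\ge(n\delta)^{1/2}$, this gives (i).

For (ii), cover $[0,1]$ by at most $2/\delta$ consecutive intervals of length $\delta$. Let $X$ be the weight falling in one of them in a given coordinate. Then
$$\mathbb Ee^{nX}\le\prod_k(1+2D\delta nw_k)\le e^{2Dn\delta},$$
so $\mathbb P(X>3D\delta)\le e^{-n\delta}$. Take a union bound, and note that $I$ meets at most $3|I|/\delta$ of these intervals. ∎

Given $0<\alpha\le1/8$ and a large real $n$, put
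$$r=n^{-3/4},\qquad\delta=rn^{-\alpha},\qquad H=\alpha\log n,\qquad\psi(x)=\min\{H,\log_+(r/|x|)\}.$$
The function $\psi$ is supported in $[-r,r]$, has total variation $2H$, and is $\delta^{-1}$-Lipschitz. It is also a 1-Lipschitz function of $\log|x|$. Therefore
$$E(h):=\int_{\mathbb R}|\psi(x+h)-\psi(x)|^p\,dx\le\min\big\{A_p^ph,\ 2H(h/\delta)^{p-1}h,\ 4rH^p\big\}.\tag{7}$$
Let $g=\psi^{\otimes d}$. For $H\ge1$ it satisfies (6) with $B=(2H)^d$.

**Proposition 6.** Let $n\ge n_0(d,\alpha)$. Take at most $n^{5/4}$ weights $0\le w_k\le1/n$ with $\sum w_k\le1$. There are points $z_k$ such that the cubes $z_k+[-r,r]^d$ are disjoint and lie in $(0,1)^d$, and
$$\sum_{k:\,|z_{k,i}-s|\le r}w_k\le C_dr\qquad\text{for all }i,s.\tag{8}$$
Moreover, for every choice of signs and every grid $G$, the function $f=\sum_k\pm w_k^{1/p}g_{z_k}$ satisfies
$$\|f\|_G\le C_d\prod_{i=1}^d\Big(\sum_{I\in G_i}E(|I|)\Big)^{1/p}+C_d(\log n)^dn^{-1/(32\tau)}.\tag{9}$$
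The boxes $Q_k=z_k+[0,r]^d$ form a packing, and $|f(Q_k)|=w_k^{1/p}H^d$.

*Proof.* For each $k$, draw six independent candidates uniformly from $[1/4,3/4]^d$. For $k=1,2,\dots$ in turn, let $z_k$ be the first candidate whose cube misses the cubes already chosen.

Given the earlier choices, a candidate fails with probability at most $2^d(4r)^dn^{5/4}\le8^dn^{-1/4}$. Here we use $d\ge2$. So the procedure fails with probability at most $n^{5/4}(8^dn^{-1/4})^6$, which tends to zero.

Apply Lemma 5 to each of the six lists of candidates. Since $n\delta\ge n^{1/8}$, its exceptional probability also tends to zero, uniformly in $p$. Choose an outcome for which nothing fails, and bound sums over the chosen points by sums over all candidates. Part (ii) gives (8). Part (i) and (4) give (9), because
$$\mathbb E\|g_z\|_G^p\le2^d\prod_i\sum_{I\in G_i}E(|I|).$$
Finally, $f$ vanishes at every vertex of $Q_k$ other than $z_k$. ∎

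**Sharpness in Theorem 1.** The function $x_1\cdots x_d$ and the box $[0,1]^d$ show that both best constants are at least 1. This settles $p=1$. It also settles (1) for $N<n_0(d,1/8)$.

Otherwise take $\alpha=1/8$, $n=N$, and $N$ weights equal to $1/N$. By (7) and (9),
$$V_p(f)\le C_dA_p^d+C_d(\log N)^dN^{-1/(32\tau)}\le C_d\tau^d.$$
On the other hand, $(\sum_k|f(Q_k)|^p)^{1/p}=(\frac18\log N)^d$. Together with the lower bound 1, this proves that (1) is sharp.

For (2), use the example for (1) with $N=\lceil e^{1/\beta}\rceil$. Hölder's inequality gives
$$\Big(\sum_k|f(Q_k)|^p\Big)^{1/p}\le N^\beta|f|_{q\text{-var}}\le2e\,|f|_{q\text{-var}},$$
and (5) finishes the proof. ∎

## 4. Proofs of Theorems 2 and 3

From now on $p>1$ is fixed. Constants may depend on $p$ and on other fixed data.

### Proof of Theorem 2(b)

Fix $\alpha\in(0,1/8]$ and put $n_m=\exp((5/4)^m)$, so that $n_{m+1}=n_m^{5/4}$. By (3), there is $K>0$ such that
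$$\sum_{k\le n_{m+1}}a_k^p\le K(\alpha\log n_m)^{dp}\qquad\text{for all }m\ge1.$$
For $n_m<k\le n_{m+1}$, set $w_k=a_k^p/(K(\alpha\log n_m)^{dp})$. These weights have sum at most 1. Monotonicity of $(a_k)$ gives $w_k\le1/k\le1/n_m$.

Fix a large $m_0\ge3$. For $m\ge m_0$, let $f_m$ be $K^{1/p}$ times the function of Proposition 6 with $n=n_m$. Its increments over its boxes have absolute values $a_k$, for $n_m<k\le n_{m+1}$.

Let $W_m=[n_m^{-1},n_m^{-1/2}]$. The last two bounds in (7) give $E(h)\le Cn_m^{-c}h$ for $h\notin W_m$, with some $c>0$. Use this in the first coordinate of (9), and use $E(h)\le A_p^ph$ everywhere else. After decreasing $c$, we get
$$\|f_m\|_G^p\le C\sum_{I\in G_1,\ |I|\in W_m}|I|+Cn_m^{-c}.\tag{10}$$
Each $h$ belongs to at most four of the $W_m$, since $(5/4)^4>2$.

Next we move the $f_m$ into disjoint slabs. Let $J_m=[1-2^{1-m},1-2^{-m}]$. Let $\theta_m$ be the continuous function that is 0 to the left of $J_m$, is 1 to its right, and is affine on it. Put
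$$T_m(x)=\big(\min(2x_1,1),\dots,\min(2x_{d-1},1),\theta_m(x_d)\big),\qquad f=\sum_{m\ge m_0}f_m\circ T_m.$$
The $m$-th term is supported in the interior of $[0,1/2]^{d-1}\times J_m$. These supports are disjoint and $\sup|f_m|\to0$, so $f$ is continuous.

We have $\|f_m\circ T_m\|_G=\|f_m\|_{T_mG}$, and the first factor of the grid $T_mG$ does not depend on $m$. So (4) and (10) give
$$\|f\|_G^p\le C\Big(4+\sum_mn_m^{-c}\Big),$$
and $V_p(f)<\infty$. The rescaled boxes form a packing that realises every $a_k$ with $k>n_{m_0}$. The finitely many remaining values are realised by adding a smooth function supported in $\{x_d<1/2\}$. ∎

### Proof of Theorem 2(c)

Run the preceding construction for the sequence $a_k+1/k$, with $\alpha=(1/p-1/2)/8$, and omit the final smooth term. We are still free to choose the signs and to increase $m_0$.

Let $\mathcal R_0$ be the covariance of fractional Brownian motion with Hurst index $1/(2p)$. By [FV, Example 1], $V_p(\mathcal R_0)<\infty$. Define
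$$\mathcal R(s,t)=\mathcal R_0(s,t)+f(s,t)+f(t,s).$$
Then $V_p(\mathcal R)<\infty$.

All the boxes $Q_k$ lie in $[0,1/2]\times[3/4,1]$. There $\partial_s\partial_t\mathcal R_0$ is bounded and $f(t,s)=0$. Also $|Q_k|\le n_m^{-3/2}\le k^{-6/5}$. Hence
$$|\mathcal R(Q_k)|\ge a_k+k^{-1}-Ck^{-6/5}\ge a_k$$
for large $k$. It remains to make $\mathcal R$ positive semidefinite.

For a finitely supported signed measure $\mu$ on $[0,1]$, the spectral representation of fractional Brownian motion gives
$$\|\mu\|^2:=\iint\mathcal R_0\,d\mu\,d\mu=c_p\int_{\mathbb R}\Big|\int(e^{i\xi s}-1)\,\mu(ds)\Big|^2\frac{d\xi}{|\xi|^{1+1/p}}.$$
For $\rho>0$ introduce the Hilbert norm
$$\|u\|_{(\rho)}^2=\rho^{-1-1/p}\int(u^2+\rho^2u'^2).$$
Let $u$ be Lipschitz and compactly supported, with $u(0)=0$. Fourier inversion, Cauchy–Schwarz and $|\rho\xi|^{1+1/p}\le1+|\rho\xi|^2$ give
$$\Big|\int u\,d\mu\Big|\le C\|\mu\|\,\|u\|_{(\rho)},\tag{11}$$
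with $C$ independent of $\rho$.

Fix $m$ and write $n=n_m$. Then
$$f_m\circ T_m=K^{1/p}\sum_k\epsilon_kw_k^{1/p}\,u_k\otimes v_k,\qquad\epsilon_k=\pm1,$$
where the $u_k$ are translates of $\psi(2\,\cdot)$ and the $v_k$ are translates of $\psi(2^m\cdot)$. Give their spans the norms $\|\cdot\|_{(r/2)}$ and $\|\cdot\|_{(2^{-m}r)}$ respectively. Since $\int\psi^2\le4r$ and $\int\psi'^2\le2/\delta$,
$$\|u_k\|^2,\ \|v_k\|^2\le U:=6\cdot2^mr^{-1/p}n^\alpha.$$

Consider the operators $B_k=w_k^{1/p}\langle\cdot,v_k\rangle u_k$ between these spans. Apply Cauchy–Schwarz on the support of each $u_k$, and then (8). This gives
$$\Big\|\sum_kB_kB_k^*\Big\|\le U^2\sup_s\sum_{k:\,s\in\operatorname{supp}u_k}w_k^{2/p}\le CU^2n^{1-2/p}r\le C4^mn^{-2\alpha}.$$
The last step uses $nr=n^{1/4}$ and the choice of $\alpha$. The same bound holds for $\sum B_k^*B_k$.

For $d_1\times d_2$ matrices and independent uniform signs, [Tr, Theorem 1.5] states that
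$$\mathbb P\Big(\Big\|\sum\epsilon_kB_k\Big\|\ge t\Big)\le(d_1+d_2)e^{-t^2/(2\sigma^2)},\qquad\sigma^2=\max\Big\{\Big\|\sum B_kB_k^*\Big\|,\Big\|\sum B_k^*B_k\Big\|\Big\}.$$
Our dimensions are at most $n^{5/4}$. So some choice of signs gives $\|\sum\epsilon_kB_k\|\le C2^mn^{-\alpha}\sqrt{\log n}$. With these signs, (11) yields
$$\Big|\iint f\,d\mu\,d\mu\Big|\le C\|\mu\|^2\sum_{m\ge m_0}2^mn_m^{-\alpha}\sqrt{\log n_m}\le\tfrac12\|\mu\|^2$$
once $m_0$ is large.

Thus $0\le\mathcal R\le2\mathcal R_0$ as quadratic forms. So $\mathcal R$ is the covariance of a centred Gaussian process with $\mathbb E|X_t-X_s|^2\le2|t-s|^{1/p}$. By Kolmogorov's criterion, this process has a continuous version. ∎

### Proof of Theorem 3

Assume (i), and let $V_p(f)<\infty$. For any finite packing, arrange $a_k=|f(Q_k)|$ in decreasing order. By (1), $a_k\le Kk^{-1/(2p)}$, with $K$ independent of the packing. Using (1) again,
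$$\sum_{e^{2^m}<k\le e^{2^{m+1}}}\Phi(a_k)\le C2^{mdp}\varphi\big(Ke^{-2^m/(2p)}\big)\le C\int_{2^{m-1}}^{2^m}\varphi\big(Ke^{-s/(2p)}\big)s^{dp-1}\,ds.$$
By (i), these bounds are summable in $m$. This proves (ii). It also shows that $\sum_{k>N}\Phi(a_k)\to0$ as $N\to\infty$, uniformly over packings.

Now let $f$ be continuous. Let $\omega(Q)$ be the supremum of $\sum\Phi(|f(Q_k)|)$ over packings inside $Q$. It is finite and superadditive, vanishes on degenerate boxes, and dominates $\Phi(|f(Q)|)$.

Define $\omega_N$ in the same way, using at most $N$ boxes. Parametrise packings of $Q$ as affine images of packings of the unit cube. Since $f$ is uniformly continuous, $\omega_N$ is the supremum of an equicontinuous family of functions of $Q$, so it is continuous. The uniform tail bound gives $\omega_N\to\omega$ uniformly. Hence $\omega$ is a control, and (iii) holds.

Conversely, suppose (i) fails. Choose a nonincreasing sequence with $a_k^p=k^{-1}(\log k)^{dp-1}$ for large $k$. It satisfies (3). By the integral test,
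$$\sum_k\Phi(a_k)\ge\sum_{k\ge k_0}\varphi(k^{-1/p})\,k^{-1}(\log k)^{dp-1}=\infty.$$
The function given by Theorem 2(b) violates both (ii) and (iii). ∎

By Theorem 2(c), when $d=2$ and $1<p<2$ the integral test remains necessary if only covariances are considered.

## 5. The upper bound in Theorem 4

Let $V_p(f)\le1$, let $Q_1,\dots,Q_N$ be a packing, and put $L=\log N$. Replace the endpoints by their ranks. Extend $f$ to $\mathbb R^d$ by sending each coordinate to its nearest rank.

Now $f$ is a step function with finitely many jumps in each variable, all at half-integers, and still $V_p(f)\le1$. The boxes have integer vertices. Their side lengths $s_{k,i}$ satisfy
$$1\le s_{k,i}\le2N,\qquad\sum_k\prod_is_{k,i}\le(2N)^d.\tag{12}$$

**Step 1: a reproducing formula.** Fix $\eta>0$. By duality and density, there is an odd smooth function $\kappa$, supported in some $[-R,R]$, such that
$$\int\kappa\lambda=1,\qquad\|\kappa\|_{p'}\le(1+\eta)/A_p.$$
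The function $K(y)=\int_{y-1/2}^{y+1/2}\kappa$ is odd. For $y>0$ it equals $\int_{|y-1/2|}^{y+1/2}\kappa$. By Fubini's theorem,
$$\int_0^\infty K(y)\,\frac{dy}y=\int_0^\infty\kappa\lambda=\frac12.$$

Let $h_0=1/(2R+1)$. For integers $a<b$, and a step function $g$ with finitely many jumps, all at half-integers, we claim that
$$g(b)-g(a)=\int_{h_0}^\infty\!\int_{\mathbb R}\big(\kappa(x-\tfrac ah)-\kappa(x-\tfrac bh)\big)\big(g(hx+\tfrac h2)-g(hx-\tfrac h2)\big)\,dx\,\frac{dh}h.\tag{13}$$
It suffices to take $g=1_{(c,\infty)}$. The inner integral is then $K(\frac{c-a}h)-K(\frac{c-b}h)$, which vanishes for $h\le h_0$. Its integral against $dh/h$ is $\frac12\operatorname{sgn}(c-a)-\frac12\operatorname{sgn}(c-b)$, as required.

For $h\in(0,\infty)^d$ and $Q_k=\prod_i[a_{k,i},b_{k,i}]$, define
$$\kappa_{k,h}(x)=\prod_i\Big(\kappa\big(x_i-\tfrac{a_{k,i}}{h_i}\big)-\kappa\big(x_i-\tfrac{b_{k,i}}{h_i}\big)\Big),\qquad D_h(x)=f\Big(\prod_ih_i[x_i-\tfrac12,x_i+\tfrac12]\Big).$$
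For each $x$ we have $\sum_{l\in\mathbb Z^d}|D_h(x+l)|^p\le1$. Integrating over $x\in[0,1]^d$ gives $\|D_h\|_p\le1$. Apply (13) in each variable and then Hölder's inequality:
$$\sum_k|f(Q_k)|\le\int_{[h_0,\infty)^d}\Big\|\sum_k|\kappa_{k,h}|\Big\|_{p'}\prod_i\frac{dh_i}{h_i}.\tag{14}$$

**Step 2: estimates at one scale.** Let $Q_k/h$ be the box obtained by dividing the $i$-th coordinate by $h_i$. Put $\theta_k(h)=\prod_i\min(1,s_{k,i}/h_i)$. Distances in this step are in the supremum norm.

We have $|\kappa_{k,h}|\le C\theta_k(h)$, and $\kappa_{k,h}(x)=0$ unless $x$ is within $R$ of a vertex of $Q_k/h$. In that case, the part of $Q_k/h$ within $R+1$ of $x$ has volume at least $\theta_k(h)$. The boxes do not overlap, so $\sum_k|\kappa_{k,h}|\le C$. Also $\|\kappa_{k,h}\|_1\le C\theta_k(h)$. Thus, for any set $S$ of indices,
$$\Big\|\sum_{k\in S}|\kappa_{k,h}|\Big\|_{p'}\le C\Big(\sum_{k\in S}\theta_k(h)\Big)^{1/p'}.\tag{15}$$

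Let $S_h=\{k:s_{k,i}>2Rh_i\text{ for all }i\}$. For two distinct indices in $S_h$, corresponding vertices of the rescaled boxes are more than $2R$ apart, since otherwise the boxes would overlap. Expand $\kappa_{k,h}$ into $2^d$ signed translates of $\kappa^{\otimes d}$, one for each vertex. The translates at corresponding vertices have disjoint supports. Therefore
$$\Big\|\sum_{k\in S_h}|\kappa_{k,h}|\Big\|_{p'}\le(2\|\kappa\|_{p'})^d|S_h|^{1/p'}.\tag{16}$$

**Step 3: the limit.** Take any sequence of functions and packings with $N\to\infty$. Write
$$s_{k,i}=N^{1-t_{k,i}},\qquad h_i=N^{1-u_i},\qquad\nu_N=\frac1N\sum_k\delta_{t_k}.$$
By (12), $-(\log2)/L\le t_{k,i}\le1$, and $\nu_N\{\sum t_i\le1-\epsilon\}\le2^dN^{-\epsilon}$ for every $\epsilon>0$. Along a subsequence, $\nu_N$ therefore converges weakly to a probability measure $\nu$ on $\{t\in[0,1]^d:\sum t_i\ge1\}$.

By (14)–(16),
$$\frac{\sum_k|f(Q_k)|}{N^{1/p'}L^d}\le\int\Big[(2\|\kappa\|_{p'})^d\Big(\frac{|S_h|}N\Big)^{1/p'}+C\Big(\frac1N\sum_{k\notin S_h}\theta_k(h)\Big)^{1/p'}\Big]du,$$
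where the integral is over $u_i\le1+\log(1/h_0)/L$.

For almost every $u$, the hyperplanes $\{t_i=u_i\}$ are $\nu$-null. For such $u$, we have $|S_h|/N\to\nu\{t\le u\}$. The second term tends to zero for such $u$. Indeed, fix $\epsilon>0$ and take $N$ large. Every $k\notin S_h$ then has either $|t_{k,i}-u_i|\le\epsilon$ for some $i$, or $\theta_k(h)\le N^{-\epsilon}$.

For large $N$, the integrand is dominated by $C\prod_i\min(1,2e^{u_i})^{1/p'}$, which is integrable on $(-\infty,2]^d$. By dominated convergence, the right side tends to
$$(2\|\kappa\|_{p'})^d\int_{[0,1]^d}\nu\{t\le u\}^{1/p'}du.$$
Pushing $\nu$ forward by $t\mapsto t/\sum t_i$ can only increase this integral, so the integral is at most $\gamma_d(p)$. Letting $\eta\to0$ proves the upper bound for the mean, and hence for the minimum. ∎

## 6. The lower bound in Theorem 4

The construction refines that of Section 3. We use boxes of several shapes, and neighbouring boxes share their peaks. Fix $\eta>0$ and an integer $m\ge1$. Put $L=\log N$. All $o(1)$ terms refer to $N\to\infty$ and are uniform over grids.

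**Step 1: allocating scales to shapes.** The functional defining $\gamma_d(p)$ is weakly continuous in $\nu$, because weak convergence implies almost everywhere convergence of distribution functions. So there is a finitely supported probability measure $\nu=\sum_j\nu_j\delta_{t^j}$, with $\nu_j>0$, $t^j\in(0,1)^d$ and $\sum_it^j_i>1$, such that $\Xi(u)=\nu\{t\le u\}$ satisfies
$$\int_{[0,1]^d}\Xi^{1/p'}>\gamma_d(p)-\eta.$$

Let $F_j^0=(\nu_j/\Xi)^{1/p}$ on $\prod_i(t_i^j,1)$, and $F_j^0=0$ elsewhere. Then $\sum_j(F_j^0)^p\le1$. By Hölder's inequality,
$$\Big(\sum_j\Big(\int F_j^0\Big)^p\Big)^{1/p}\ge\sum_j\nu_j^{1/p'}\int F_j^0=\int_{[0,1]^d}\Xi^{1/p'}.$$
Approximate these step functions from below. We get $\epsilon>0$ and continuous functions $F_j\ge0$ on $\mathbb R^d$, supported in $\prod_i[t^j_i+\epsilon,1-\epsilon]$, such that
$$\sum_jF_j^p\le1,\qquad\mu_j:=\int F_j>0,\qquad\Theta:=\Big(\sum_j\mu_j^p\Big)^{1/p}>\gamma_d(p)-\eta.$$

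**Step 2: the peaks.** Put $s_i^j=N^{-t_i^j}$ and
$$\Psi_j(x)=L^d\int F_j(v)\prod_i1\{|x_i|<N^{-v_i}\}\,dv.$$
Then $\Psi_j(0)=L^d\mu_j$, and $\Psi_j$ is supported in $\{x:|x_i|\le N^{-\epsilon}s_i^j\text{ for all }i\}$. It satisfies (6) with $B=(2L)^d$ and $\delta=N^{\epsilon-1}$.

Let $P$ be a box with sides $h_i=N^{-u_i}$. We claim that, uniformly in $P$,
$$\int_{\mathbb R^d}|\Psi_j(P-z)|^p\,dz\le|P|\big(A_p^{dp}F_j(u)^p+o(1)\big).\tag{17}$$
Write $P-z=\prod_ih_i[x_i-\frac12,x_i+\frac12]$, and substitute $N^{-v_i}=h_i\sigma_i$. Then $|\Psi_j(P-z)|$ is the integral of $F_j(u-L^{-1}\log\sigma)$ against $\prod_i d\sigma_i/\sigma_i$, with each $\sigma_i$ running between $|x_i-\frac12|$ and $|x_i+\frac12|$. Let $\varpi\le1$ be the modulus of continuity of $F_j$ in the supremum norm. We obtain
$$|\Psi_j(P-z)|\le\Big(F_j(u)+\varpi\big(L^{-1}\max_{i,\pm}\big|\log|x_i\pm\tfrac12|\big|\big)\Big)\prod_i|\lambda(x_i)|.$$
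The part containing $\varpi$ does not depend on $u$, and it tends to zero in $L^p(dx)$ by dominated convergence. Since $dz=|P|\,dx$, this proves (17).

**Step 3: separating the shapes.** Boxes of different shapes must not cross. We give them disjoint regions, each of which looks uniform to product test functions.

Choose smooth 1-periodic functions $\chi_j\ge0$ of mean one with disjoint supports. Let $\rho_j$ be the probability density on $[0,1]^d$ proportional to $\chi_j(Mz_1z_2)$. For measurable $|\phi_i|\le1$ and integers $l\ne0$, Cauchy–Schwarz and Plancherel's theorem give
$$\Big|\int_0^1\!\!\int_0^1e^{2\pi ilMz_1z_2}\phi_1(z_1)\phi_2(z_2)\,dz_1dz_2\Big|\le(|l|M)^{-1/2}.$$
Expanding $\chi_j$ in a Fourier series, we get
$$\int_{[0,1]^d}(\rho_j(z)-1)\prod_i\phi_i(z_i)\,dz=O(M^{-1/2}),$$
uniformly in the $\phi_i$.

Each $F_j^p$ is a uniform limit of finite sums of products of bounded continuous functions of one variable. We can therefore fix $M$, independently of $N$, such that
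$$\sum_j\int_{[0,1]^d}\rho_j(y)F_j\big(u_1(y_1),\dots,u_d(y_d)\big)^p\,dy\le1+\eta\tag{18}$$
for all measurable functions $u_1,\dots,u_d$.

Given a grid $G$, let $N^{-u_i(y_i)}$ be the length of the interval of $G_i$ containing $y_i$. Let $z$ have density $\rho_j$, and let $\xi=o(1)$ be a deterministic shift. Then
$$\mathbb E\|\Psi_j(\cdot-z-\xi)\|_G^p\le A_p^{dp}\int\rho_j(y)F_j(u(y))^p\,dy+o(1).\tag{19}$$
To see this, sum (17) over the cells $P$. A cell with $F_j(u)=0$ contributes $o(1)|P|$. Every other cell has all sides at most $N^{-\epsilon}$. For such a cell only points $z$ within $o(1)$ of $P$ contribute, and $\rho_j$ varies by $o(1)$ on that neighbourhood.

**Step 4: the function.** For each $j$, draw
$$n_j=\Big\lceil\frac{(1+\eta)N\mu_j^p}{\Theta^pm^d}\Big\rceil$$
independent points $z$ with density $\rho_j$. To each point attach the *cluster*
$$n_j^{-1/p}\sum_{e\in\{0,\dots,m\}^d}(-1)^{e_1+\dots+e_d}\,\Psi_j(\cdot-z-es^j),\qquad es^j=(e_is_i^j)_i.$$
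The *territory* of a peak centred at $y=z+es^j$ is the open box $y+\prod_i(-s_i^j/2,s_i^j/2)$. Discard a cluster if one of its territories leaves the unit cube or meets a territory of another cluster.

For large $N$, clusters with different $j$ cannot meet, since the supports of the $\rho_j$ are at positive distance from each other. So a given cluster is discarded with probability
$$O\big(N^{1-\sum_it_i^j}\big)+O\big(\max_is_i^j\big)=o(1).$$
By Markov's inequality, only $o(N)$ clusters are discarded, with probability tending to one.

We have $n_j\delta\asymp N^\epsilon$. So with probability tending to one, the conclusions of Lemma 5 also hold for every $j$ and $e$, with weights $1/n_j$ and $g=\Psi_j(\cdot-es^j)$. The error term in part (i) is $o(1)$. Fix an outcome with all these properties, and let $f$ be the sum of the remaining clusters. It is continuous and real.

The peak centres in each cluster are the vertices of $m^d$ boxes with sides $s^j_i$. Together these form a packing of at least $N$ boxes. Because the signs alternate, each box $Q$ in it satisfies
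$$|f(Q)|=2^dL^d\mu_jn_j^{-1/p}=(1+o(1))\,2^dL^d\,\Theta\Big(\frac{m^d}{(1+\eta)N}\Big)^{1/p}.\tag{20}$$

**Step 5: its variation.** Fix a grid $G$. Call a peak of shape $j$ with centre $y$ *bad* if, for some $i$, the coordinate $y_i$ is within $N^{-\epsilon}s_i^j$ of an endpoint of an interval of $G_i$ of length at least $s_i^j/4$. Call the other peaks *good*.

There are at most $8/s_i^j$ such endpoints in direction $i$, and $N^{-\epsilon}s_i^j\ge\delta$. By Lemma 5(ii), the bad peaks have total weight $O(N^{-\epsilon})$. By (4), their sum has $\|\cdot\|_G$ norm $O(L^dN^{-\epsilon/p})=o(1)$.

Suppose a good peak has a nonzero increment over a cell $P$. Then a vertex of $P$ lies in the support of the peak, so the $i$-th side of $P$ is shorter than $s_i^j/4$ for every $i$. For large $N$, the cell therefore lies in the territory of that peak. Territories are disjoint, so at most one good peak contributes to each cell.

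The $p$-th powers of the norms of the good peaks thus add. Lemma 5(i), (19) and (18) now give
$$V_p(f)^p\le(m+1)^dA_p^{dp}(1+\eta)+o(1).$$
Combining this with (20),
$$\liminf_{N\to\infty}\frac{N^{1/p}\Lambda_N}{L^d}\ge\Big(\frac2{A_p}\Big)^d\big(\gamma_d(p)-\eta\big)\Big(\frac m{m+1}\Big)^{d/p}(1+\eta)^{-2/p}.$$
Let $m\to\infty$ and $\eta\to0$. ∎

## 7. The planar constant

Let $d=2$ and $\vartheta=1/p'\in(0,1)$. A measure $\nu$ on the simplex is the law of $(s,1-s)$ for a random $s\in[0,1]$. Let $W$ be the distribution function of $s$. Then $\nu\{t\le u\}=(W(u_1)-W(1-u_2))_+$ almost everywhere. Hence
$$\int_{[0,1]^2}\nu\{t\le u\}^\vartheta\,du=\tfrac12\mathcal E(\mu),\qquad\mathcal E(\mu):=\iint|x-y|^\vartheta\,\mu(dx)\,\mu(dy),$$
where $\mu$ is the image of Lebesgue measure on $[0,1]$ under $W$. Every probability measure $\mu$ on $[0,1]$ arises in this way, by taking for $W$ its quantile function.

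Maximising $\mathcal E$ is a classical problem of Pólya and Szegő [PS]. We include the short solution. Let $\mu_*$ be the probability measure with density proportional to $(y(1-y))^{-(1+\vartheta)/2}$.

The potential $x\mapsto\int|x-y|^\vartheta\mu_*(dy)$ is constant on $[0,1]$. Indeed, after rescaling to $[-1,1]$, its derivative at an interior point is a multiple of
$$\int_{-1}^1\operatorname{sgn}(x-y)\,|x-y|^{\vartheta-1}(1-y^2)^{-(1+\vartheta)/2}\,dy.$$
The substitution $y=(x+v)/(1+xv)$ makes the integrand odd in $v$, so this integral vanishes.

The formula $|x|^\vartheta=c\int(1-\cos\xi x)|\xi|^{-1-\vartheta}d\xi$, with $c>0$, shows that $\mathcal E\le0$ on signed measures of total mass zero. Thus, for every probability measure $\mu$ on $[0,1]$,
$$\mathcal E(\mu)=\mathcal E(\mu_*)+\mathcal E(\mu-\mu_*)\le\mathcal E(\mu_*).$$
Evaluating the potential at $x=0$ gives
$$2\gamma_2(p)=\mathcal E(\mu_*)=\frac{\mathrm B(\frac{1+\vartheta}2,\frac{1-\vartheta}2)}{\mathrm B(\frac{1-\vartheta}2,\frac{1-\vartheta}2)}=\frac{\Gamma(\frac1p)\,\Gamma(1-\frac1{2p})}{\Gamma(\frac1{2p})}.$$
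This completes the proof of Theorem 4. ∎
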